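\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cen}{\textup{C}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\F}{\textup{F}}

\title[Pairs of elements in finite groups]{Pairs of elements in finite groups: Shumyatsky's problem, the exponent and the generalized Fitting height}
\author{Claude}
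\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prime spectrum of a finite group is the set of primes dividing its order. Problem 17.125 of the Kourovka Notebook, posed by Shumyatsky, asks whether every finite group has two conjugate elements generating a subgroup with the same prime spectrum. We show that it does. The two elements can even be chosen so that the subgroup has all the simple sections of the group, and the result extends to profinite groups. In the second part we treat two further invariants. We construct a group of exponent $240$ in which every $2$-generated subgroup has smaller exponent, so that the known bound of three generators for the exponent is optimal. Finally, we prove the conjecture of Detomi and Shumyatsky that the generalized Fitting height of a finite group is at most that of one of its $2$-generated subgroups.
\end{abstract}

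\maketitle

\section{Introduction}

Let $G$ be a finite group. The set $\pi(G)$ of prime divisors of $|G|$ is the \emph{prime spectrum} of $G$. It is the vertex set of the \emph{Gruenberg-Kegel graph}, in which two primes are adjacent when their product is an element order. Invariants of this kind are often attained by a subgroup with very few generators. Lucchini, Morigi and Shumyatsky \cite{LMS} proved that $G$ has a $2$-generated subgroup with the same prime spectrum and a $3$-generated subgroup with the same Gruenberg-Kegel graph, and that no bound exists for the full set of element orders. Covato \cite{Cov} studied the corresponding questions for profinite groups.

For solvable groups, the two generators witnessing the prime spectrum can be taken in one conjugacy class. In 2010 Shumyatsky asked whether solvability is needed \cite[Problem~17.125]{Kou}:

\begin{quote}
\textbf{Shumyatsky's Problem.} Does every finite group $G$ contain conjugate elements $a$ and $b$ with $\pi(\GEN{a,b})=\pi(G)$?
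\end{quote}

A group is \emph{prime spectrum minimal} if all its proper subgroups have smaller prime spectrum. Maslova and Revin \cite{MR} observed that the problem amounts to generating every such group by two conjugate elements, and they did so for the groups in which all maximal subgroups are Hall subgroups. We are not aware of a solution in general. Our main result gives a positive answer in a stronger form. Recall that a group is \emph{involved} in $G$ if it is isomorphic to a quotient of a subgroup of $G$.

\begin{theorem}\label{TConj}
Every finite group $G$ contains elements $a$ and $g$ such that every simple group involved in $G$ is involved in $\GEN{a,a^g}$. In particular, $\pi(\GEN{a,a^g})=\pi(G)$.
\end{theorem}

\begin{corollary}\label{CMin}
Every finite prime spectrum minimal group is generated by two conjugate elements.
\end{corollary}

As an application of the proof, we obtain Theorem~\ref{TConj} for profinite groups as well (Theorem~\ref{TProfinite}).

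The method resembles the way B\"achle, Kiefer, Maheshwary and del R\'io exclude Gruenberg-Kegel graphs of solvable cut groups \cite[Lemmas~3.3 and~3.5]{BKMR}. In a minimal example, a minimal normal subgroup is a Sylow subgroup, and a missing element order forces a fixed-point-free action on it. Reductions of the first kind also appear in \cite{Kel,LMS,MR}. We apply a similar argument to all abelian chief factors of a group which need not be solvable. It lifts a pair of conjugate generators through these factors. It also shows that the outer automorphisms induced on a simple chief factor have coprime order, which allows us to use the theorem of Burness, Guralnick and Harper on uniform spread \cite{BGH}. The remaining chief factors are handled by a direct construction.

\medskip

The exponent is a finer invariant than the prime spectrum. The problem of finding the least $t$ such that every finite group has a $t$-generated subgroup of the same exponent was raised in \cite{LMS}, where $t\leqslant 4$ was proved. Detomi and Lucchini \cite{DL} obtained $t\leqslant 3$, and two generators suffice for solvable groups (see \cite{LMS,DLR}). This leaves $t\in\{2,3\}$. We show that $t=3$.

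\begin{theorem}\label{TExp}
There is a finite group of exponent $240$ in which no $2$-generated subgroup has exponent $240$.
\end{theorem}

Our last result concerns the generalized Fitting height $h^*(G)$. Detomi and Shumyatsky \cite{DS} proved that the non-solvable length of $G$ is attained by a $2$-generated subgroup. They also bounded $h^*(G)$ by a function of the heights of the $2$-generated subgroups, and conjectured the following sharp statement.

\begin{theorem}\label{THeight}
Let $G$ be a finite group. If $h^*(H)\leqslant k$ for every $2$-generated subgroup $H$ of $G$, then $h^*(G)\leqslant k$.
\end{theorem}

Theorems~\ref{TConj} and~\ref{THeight} depend on the classification of finite simple groups, through the results quoted in Section~\ref{SPrelim}. Our arguments do not decide whether they have the following common refinement in spirit.

\begin{question}
Does every finite group $G$ contain elements $a$ and $g$ with $h^*(\GEN{a,a^g})\geqslant h^*(G)$?
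\end{question}

Section~\ref{SPrelim} fixes the notation and states the published results that we use. Theorem~\ref{TConj} is proved in Section~\ref{SConj}, and its consequences are drawn in Section~\ref{SAppl}. Sections~\ref{SExp} and~\ref{SHeight} contain the proofs of Theorems~\ref{TExp} and~\ref{THeight}, respectively.

\section{Notation and Preliminaries}\label{SPrelim}

\subsection{Basic notation}
Groups are finite unless stated otherwise. We write $x^y=y^{-1}xy$, and $\Cen_G(X)$ and $\Z(G)$ stand for a centralizer and the center. A group is \emph{$2$-generated} if it can be generated by at most two elements. Simple groups include the cyclic groups $C_p$ of prime order, and a non-abelian simple group $S$ is identified with $\Inn(S)$. We use freely that if $N$ is normal in $G$, then a simple group involved in $G$ is involved in $N$ or in $G/N$.

\subsection{Groups with a unique minimal normal subgroup}
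The next theorem is due to Lucchini and Menegazzo. Its almost simple case was proved by Dalla Volta and Lucchini \cite{DVL}.

\begin{theorem}[\cite{LM}]\label{Monolithic}
If $G$ has a unique minimal normal subgroup $N$ and $G/N$ is $2$-generated, then $G$ is $2$-generated.
\end{theorem}

By Gasch\"utz's Lemma \cite{Gas}, if $G$ is $2$-generated and $N$ is normal in $G$, then every generating pair of $G/N$ lifts to a generating pair of $G$. Applying both results to $\GEN{S,\alpha,\beta}$ gives the following.

\begin{lemma}\label{TwoCosets}
Let $S$ be a non-abelian simple group and let $\alpha,\beta\in\Aut(S)$. There are $\alpha'\in S\alpha$ and $\beta'\in S\beta$ with $S\leqslant\GEN{\alpha',\beta'}$.
\end{lemma}

\subsection{Almost simple groups}
We need two standard consequences of the description of the automorphism groups of the simple groups; see \cite{GLS}, in particular Theorem~2.5.12 there.

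\begin{theorem}\label{OutS}
If $S$ is a non-abelian simple group, then $\Out(S)$ is solvable, and every subgroup of $\Out(S)$ of order coprime to $|S|$ is cyclic.
\end{theorem}

The following is a special case of the classification of the groups of positive uniform spread by Burness, Guralnick and Harper. For $X=S$ it goes back to Guralnick and Kantor \cite{GK}.

\begin{theorem}[{\cite[Theorem~3]{BGH}}]\label{Spread}
Let $S$ be a non-abelian simple group and let $S\leqslant X\leqslant \Aut(S)$ with $X/S$ cyclic of odd order. Then $X$ has a conjugacy class $C$ such that for every $z\in X\setminus\{1\}$ there is $c\in C$ with $X=\GEN{z,c}$.
\end{theorem}

\section{The prime spectrum of subgroups generated by two conjugates}\label{SConj}

This section is devoted to Theorem~\ref{TConj}. With profinite groups in mind, we prove a version which controls all the quotients in a normal series at once.

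For a set of primes $\sigma$, let $\Sigma_\sigma(G)$ be the set of isomorphism types of the simple groups involved in $G$ which are non-abelian or have order in $\sigma$. We say that $\sigma$ is \emph{admissible} for $G$ if no prime in $\sigma$ divides the order of a non-abelian simple group involved in $G$. This property passes to subgroups and quotients. Given a series
\begin{equation}\label{Series}
G=N_0\geqslant N_1\geqslant\dots\geqslant N_l=1
\end{equation}
of normal subgroups of $G$, we call a subgroup $H$ \emph{full} if $\Sigma_\sigma(HN_i/N_i)=\Sigma_\sigma(G/N_i)$ for every $i$.

\begin{proposition}\label{PFull}
If $\sigma$ is admissible for $G$, then for every series \eqref{Series} there are $a,g\in G$ such that $\GEN{a,a^g}$ is full.
\end{proposition}

\subsection{Groups without proper full subgroups}
The first lemma plays the role of \cite[Lemma~3.3]{BKMR}.

\begin{lemma}\label{Minimal}
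Suppose that $\sigma$ is admissible for $G$ and that no proper subgroup of $G$ is full. Refine \eqref{Series} to a chief series. Let $K/L$ be one of its factors, a direct power of the simple group $S$.
\begin{enumerate}
\item If $L\leqslant M<G$ and $MK=G$, then $S\in\Sigma_\sigma(G)$ and $S$ is not involved in $M/L$.
\item If $S=C_p$ and $K/L$ has a proper supplement in $G/L$, then $p\in\sigma$ and $K/L$ is a Sylow $p$-subgroup of $G/L$.
\item Every solvable quotient of $G$ is a $\sigma$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $M$ is not full, for some $i$ there is $T\in\Sigma_\sigma(G/N_i)$ which is not involved in $MN_i/N_i$. We cannot have $N_i\geqslant K$, since then $MN_i=G$. Hence $N_i\leqslant L$. Now $G/K$ is a quotient of $M/N_i$ and $L/N_i$ is a subgroup of it, so $T$ is involved in neither of them. Therefore $T$ is involved in $K/L$, and so in $S$. It follows that $S$ is not involved in $M/L$. If $S$ is abelian then $S=T$, so $S\in\Sigma_\sigma(G)$ in every case.

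(2) Let $M/L$ be a proper supplement. By (1), $p\in\sigma$ and $p$ does not divide $|M/L|$. Thus $p$ does not divide $|G/K|$.

(3) Let $G/R$ be solvable of order divisible by the prime $p$. By Hall's Theorem, $G$ has a maximal subgroup $M\geqslant R$ of $p$-power index. Choose the factor $K_1/L_1$ of the chief series with $L_1\leqslant M$ and $K_1\not\leqslant M$. Then $MK_1=G$, so $p$ divides $|K_1/L_1|$. The core $D$ of $M$ contains $R$ and satisfies $D\cap K_1=L_1$. Hence $K_1/L_1$ embeds in the solvable group $G/D$, and so it is an abelian $p$-group. By (2), $p\in\sigma$.
\end{proof}

\subsection{Lifting a pair of conjugate generators}
In the next three lemmas, $N$ is a minimal normal subgroup of an arbitrary finite group $G$, it is a direct power of a simple group $S$, and
\[
G=\GEN{a,b}N,\qquad b=a^g .
\]
A \emph{good lift} of $(a,g)$ is a pair $(x,y)\in aN\times gN$ such that $S$ is involved in $\GEN{x,x^y}$. Note that $\GEN{x,x^y}N=G$ for all $(x,y)\in aN\times gN$.

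\begin{lemma}\label{LiftAbelian}
If $N$ is a Sylow $p$-subgroup of $G$, then $(a,g)$ has a good lift.
\end{lemma}

\begin{proof}
We may assume that $H=\GEN{a,b}$ is a $p'$-group, as otherwise $(a,g)$ is good. If $1\ne c\in \Cen_N(a)$, then $p$ divides the order of $ac$, and $(ac,g)$ is good.

Suppose then that $a$, and hence also $b$, acts fixed-point-freely on $N$. Let $1\ne n\in N$ and assume that $(a,gn)$ is not good. Then $H$ and $\GEN{a,b^n}$ are complements of $N$, so $\GEN{a,b^n}=H^c$ for some $c\in N$, by the Schur-Zassenhaus Theorem. A complement meets each coset of $N$ exactly once. Thus $a^c=a$ and $b^c=b^n$. The first equality gives $c=1$, and then the second gives $n=1$, a contradiction.
\end{proof}

\begin{lemma}\label{LiftSimple}
Suppose that $N=S$ is non-abelian simple, and let $X\leqslant\Aut(S)$ be the group induced by $G$. If $|X/S|$ is coprime to $|S|$, then $(a,g)$ has a good lift.
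\end{lemma}

\begin{proof}
We use bars for images in $X$. The group $X/S$ is cyclic by Theorem~\ref{OutS}, and its order is odd because $|S|$ is even. Taking $z$ in the class $C$ of Theorem~\ref{Spread}, we find $c,w\in X$ with $X=\GEN{c,c^w}$.

As $X/S$ is abelian, each of $cS$ and $\bar aS$ generates it. Hence $c^e\in\bar aS$ for some integer $e$ coprime to the order of $c$. Replacing $c$ by $c^e$ does not change $\GEN{c,c^w}$, so we may assume that $c\in\bar aS$. Since $X=\GEN{c}S$, we may also multiply $w$ on the left by a power of $c$ and assume that $w\in\bar gS$. Choose $x\in aN$ and $y\in gN$ with $\bar x=c$ and $\bar y=w$. Then $\GEN{x,x^y}$ maps onto $X$.
\end{proof}

When $N$ has several non-abelian simple factors, no condition on automorphisms is needed. As in \cite{LM}, we prescribe the automorphisms induced along the cycles of the generators. The point is that the conjugating element still leaves enough freedom to do this.

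\begin{lemma}\label{LiftPower}
If $N$ is the direct product of $m\geqslant2$ non-abelian simple groups, then $(a,g)$ has a good lift.
\end{lemma}

\begin{proof}
The group $\GEN{a,b}$ permutes the $m$ simple factors of $N$ transitively. For such a factor $S$, we say that $u$ \emph{acts on $S$ as} $v$ if $z^u=z^v$ for all $z\in S$; here $u$ and $v$ need not normalize $S$. We first show the following.
\begin{itemize}
\item[$(*)$] If $S^b\neq S$, then for all $x\in aN$ and $t\in S$ there is $y\in gN$ such that $x^y$ acts on $S$ as $tb$.
\end{itemize}
Indeed, $x^g\in Nb$, so $x^g$ acts on $S$ as $t_0b$ for some $t_0\in S$. Every $u\in S$ centralizes $S^b$. Hence $x^{gu}=u^{-1}x^gu$ acts on $S$ as $u^{-1}t_0b$, and we can take $y=gu$ with $u=t_0t^{-1}$.

It suffices to find $(x,y)\in aN\times gN$, a factor $S$, and two elements of $\GEN{x,x^y}$ which normalize $S$ and induce on it a group containing $\Inn(S)$.

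\textbf{Case (1):} $\GEN{a}$ is not transitive on the factors.

Since $\GEN{a,b}$ is transitive, there is a factor $S$ such that $S$ and $T=S^b$ lie in different $\GEN{a}$-orbits. Let $d$ and $e$ be the respective lengths of these orbits. Then $a^d$ and $ba^eb^{-1}$ normalize $S$. By Lemma~\ref{TwoCosets}, there are $s,t\in S$ such that $sa^d$ and $tba^eb^{-1}$ induce on $S$ a group containing $\Inn(S)$.

Put $x=s\,t^b\,a$. The element $st^b$ lies in $S\times T$ and centralizes all other factors. Hence $x^d$ acts on $S$ as $sa^d$, and $x^e$ acts on $T$ as $t^ba^e$. By $(*)$ we can choose $y\in gN$ such that $x^y$ acts on $S$ as $b$. Then $x^yx^e(x^y)^{-1}$ acts on $S$ as $bt^ba^eb^{-1}=tba^eb^{-1}$. So $x^d$ and $x^yx^e(x^y)^{-1}$ are the required elements.

\textbf{Case (2):} $\GEN{a}$ is transitive on the factors.

Then $\GEN{b}$ is transitive too. Fix a factor $S$. As $m\geqslant 2$, we have $S\ne S^b=S^{a^e}$ for some $e$ with $0<e<m$. Both $a^m$ and $ba^{-e}$ normalize $S$. By Lemma~\ref{TwoCosets}, there are $s,t\in S$ such that $a^ms$ and $tba^{-e}$ induce on $S$ a group containing $\Inn(S)$.

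Put $x=as$. Since $s$ centralizes $S^{a^i}$ for $0<i<m$, the element $x^e$ acts on $S$ as $a^e$, and $x^m$ acts on $S$ as $a^ms$. By $(*)$ we can choose $y\in gN$ such that $x^y$ acts on $S$ as $tb$. Then $x^yx^{-e}$ acts on $S$ as $tba^{-e}$. So $x^m$ and $x^yx^{-e}$ are the required elements.
\end{proof}

\subsection{Descending a chief series}

\begin{proof}[Proof of Proposition~\ref{PFull}]
Let $H$ be a full subgroup of least order. A subgroup of $H$ which is full with respect to the series $(H\cap N_i)$ is full in $G$. We may therefore replace $G$ by $H$, so that Lemma~\ref{Minimal} applies. We show that for every term $L$ of the chief series in that lemma there are $x,y\in G$ with $G=\GEN{x,x^y}L$. This is trivial for $L=G$, and for $L=1$ it proves the proposition.

Let $K/L$ be a factor of the chief series, a direct power of the simple group $S$, and suppose that $G=\GEN{a,a^g}K$. If $K/L$ has no proper supplement in $G/L$, then $G=\GEN{a,a^g}L$. Otherwise, we claim that $(aL,gL)$ has a good lift with respect to the minimal normal subgroup $K/L$ of $G/L$.

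If $S$ is abelian, this follows from Lemma~\ref{Minimal}(2) and Lemma~\ref{LiftAbelian}. If $S$ is non-abelian and $K/L$ is not simple, it follows from Lemma~\ref{LiftPower}. Finally, let $K/L=S$ be non-abelian simple, and let $X\leqslant\Aut(S)$ be the group induced by $G$. Then $X/S$ is a quotient of $G$, and it is solvable by Theorem~\ref{OutS}. By Lemma~\ref{Minimal}(3) it is a $\sigma$-group. As $\sigma$ is admissible, $|X/S|$ is coprime to $|S|$, and Lemma~\ref{LiftSimple} applies. This proves the claim.

Let $(xL,yL)$ be a good lift and put $M=\GEN{x,x^y}L$. Then $MK=G$ and $S$ is involved in $M/L$. By Lemma~\ref{Minimal}(1), $M=G$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{TConj}.}}
Let $\sigma$ consist of all primes which do not divide the order of any non-abelian simple group involved in $G$. Proposition~\ref{PFull}, applied to the series $G\geqslant1$, gives $H=\GEN{a,a^g}$ with $\Sigma_\sigma(H)=\Sigma_\sigma(G)$. The only other simple groups involved in $G$ are the groups $C_p$ with $p\notin\sigma$. Each of these is a subgroup of a non-abelian member of $\Sigma_\sigma(G)$, so it is involved in $H$ as well. \hfill$\Box$

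\section{Applications: prime spectrum minimal groups and profinite groups}\label{SAppl}

If $G$ is prime spectrum minimal, then the subgroup in Theorem~\ref{TConj} cannot be proper. This proves Corollary~\ref{CMin}.

A finite group is said to be involved in a profinite group $G$ if it is involved in $G/N$ for some open normal subgroup $N$. The set $\pi(G)$ of primes $p$ with $C_p$ involved in $G$ may now be infinite.

\begin{theorem}\label{TProfinite}
Every profinite group $G$ contains elements $a$ and $g$ such that every finite simple group involved in $G$ is involved in the closed subgroup $H$ generated by $a$ and $a^g$. In particular, $\pi(H)=\pi(G)$.
\end{theorem}

\begin{proof}
Define $\sigma$ as in the proof of Theorem~\ref{TConj}. There are only countably many finite simple groups. Hence there is a chain $G=N_0\geqslant N_1\geqslant\cdots$ of open normal subgroups such that every finite simple group involved in $G$ is involved in some $G/N_i$. Let $\Omega_l$ be the set of pairs $(a,g)\in G\times G$ with
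\[
\Sigma_\sigma(\GEN{a,a^g}N_i/N_i)=\Sigma_\sigma(G/N_i)\qquad\text{for all } i\leqslant l.
\]
It is a union of cosets of $N_l\times N_l$, so it is closed. It is non-empty by Proposition~\ref{PFull} applied to $G/N_l$. The sets $\Omega_l$ decrease, and by compactness they have a common element $(a,g)$. As in the proof of Theorem~\ref{TConj}, this pair has the required property.
\end{proof}

\begin{remark}
Theorem~\ref{TConj} recovers the vertices of the Gruenberg-Kegel graph from one conjugacy class. The edges cannot be recovered in this way, however many conjugates are allowed. Let $G$ be the direct product of the dihedral groups of orders $6$ and $10$. It has elements of orders $6$ and $10$, and its commutator subgroup $G'\simeq C_{15}$ is self-centralizing. All conjugates of an element $x$ lie in $\GEN{x}G'$. The involutions of this subgroup, if there are any, all induce the same non-trivial automorphism of $G'$. So it cannot have elements of both orders $6$ and $10$.
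\end{remark}

\section{The exponent of $2$-generated subgroups}\label{SExp}

We now turn to Theorem~\ref{TExp}. We start with a group $\overline G$ which needs three generators, and extend it by a $2$-group so that every subgroup of full exponent maps onto $\overline G$. A fixed-point-free action is used to keep the orders of the unwanted $2$-elements small. In this section groups act on modules from the left.

\subsection{A quotient which needs three generators}
Let $B=\SL(2,4)\simeq A_5$, let $V=\FF_4^2$ be its natural module, and let $V^*$ be the dual space. The map $u\mapsto\det(u,\cdot)$ is an isomorphism $V\to V^*$ of $\FF_4B$-modules. Set
\[
\overline G=(V^*\oplus V)\rtimes B\simeq (V\oplus V)\rtimes B .
\]
Part (1) of the next lemma is well known (compare \cite{DLR}); we include the short proof.

\begin{lemma}\label{Quotient}
\begin{enumerate}
\item $\overline G$ is not $2$-generated.
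\item Let $H\leqslant\overline G$ have order divisible by $15$ and contain an element $(\lambda,v)\in V^*\oplus V$ with $\lambda(v)\ne0$. Then $H=\overline G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the presentation $B=\GEN{x,y\mid x^2=y^3=(xy)^5=1}$. The $1$-cocycles $B\to V$ correspond to the pairs $(u,x),(w,y)\in V\rtimes B$ satisfying the same relations. Elements of order $3$ or $5$ in $B$ have no eigenvalue $1$, so the last two relations always hold. The first says that $u$ lies in the line $\ker(1+x)$. Thus the space of cocycles has dimension $3$ over $\FF_4$.

Suppose that $(u_1,v_1,k_1)$ and $(u_2,v_2,k_2)$ generate $(V\oplus V)\rtimes B$. Then $B=\GEN{k_1,k_2}$, so $\delta\mapsto(\delta(k_1),\delta(k_2))$ maps the cocycles onto a hyperplane of the $4$-dimensional space $V\oplus V$. Some non-trivial linear combination of $(u_1,u_2)$ and $(v_1,v_2)$ lies in this hyperplane. Hence there are a cocycle $\delta$ and $c,d\in\FF_4$, not both zero, such that both generators lie in
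\[
\{(u,v,k): cu+dv=\delta(k)\}.
\]
This is a proper subgroup, a contradiction.

(2) No proper subgroup of $A_5$ has order divisible by $15$, so $H$ maps onto $B$. Therefore $H\cap(V\oplus V)$ is an $\FF_2B$-submodule. It contains a pair $(u,v)$ with $\det(u,v)\neq0$. The $\FF_2$-algebra spanned by $B$ contains all strictly upper and all strictly lower triangular matrices, so it is the whole of $\operatorname{M}_2(\FF_4)$. As $u,v$ is a basis of $V$, the submodule generated by $(u,v)$ is $V\oplus V$.
\end{proof}

\subsection{The extension}
Let $K=\SL(2,5)$. We let $K$ act on $V$ through $K/\Z(K)\simeq B$. We also regard $K$ as the binary icosahedral subgroup of the real quaternions, and let it act by left multiplication on its $\ZZ$-span $\Lambda$. This is a non-zero free abelian group of finite rank. As the quaternions form a division ring,
\begin{equation}\label{Norm}
1+k+\dots+k^{e-1}=0\ \text{ on }\Lambda\qquad\text{whenever $k\in K$ has order $e>1$.}
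\end{equation}
Let $L=\Lambda/8\Lambda$, written multiplicatively, and put
\[
Q=(L\times V)\rtimes K.
\]
We define two $\FF_4Q$-modules.
\begin{itemize}
\item $A=\FF_4L/I^7$, where $I$ is the augmentation ideal of the group algebra $\FF_4L$. Here $L$ acts by multiplication, $K$ acts by algebra automorphisms, and $V$ acts trivially. We write $\varepsilon\colon A\to\FF_4$ for the augmentation.
\item $W$ is the $3$-dimensional space of affine functions $V\to\FF_4$. Here $V\rtimes K$ acts through its affine action on $V$, and $L$ acts trivially. We write $f'\in V^*$ for the linear part of $f\in W$.
\end{itemize}
Our group is
\[
G=M\rtimes Q,\qquad\text{where } M=A\otimes_{\FF_4}W .
\]
The linear map $M\to V^*$, $\mu\mapsto\lambda_\mu$, given by $\alpha\otimes f\mapsto\varepsilon(\alpha)f'$, is surjective. It is $Q$-equivariant if $L\times V$ acts trivially on $V^*$. Together with the natural map $Q\to V\rtimes B$, it defines an epimorphism
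\[
\theta\colon G\to\overline G
\]
whose kernel is a $2$-group.

\begin{lemma}\label{Order16}
The group $G$ has exponent $240$. If $g\in G$ has order $16$, then $\theta(g)=(\lambda,v)\in V^*\oplus V$ with $\lambda(v)\ne0$.
\end{lemma}

\begin{proof}
The odd part of $|G|$ is $15$, so we only have to examine $2$-elements. Let $g=\mu zvk$ be one, with $\mu\in M$, $z\in L$, $v\in V$ and $k\in K$.

\textbf{Case (1):} $k\ne1$.

Then $k$ has order $2$ or $4$, and $k^2\in\Z(K)$. By \eqref{Norm}, $(zk)^4=1$ in $L\rtimes K$. In $V\rtimes K$ the element $(vk)^2$ lies in the elementary abelian group $V\times\Z(K)$, so $(vk)^4=1$. As $Q$ embeds in $(L\rtimes K)\times(V\rtimes K)$, we get $(zvk)^4=1$. Thus $g^4\in M$ and $g^8=1$.

\textbf{Case (2):} $k=1$.

Now $\theta(g)=(\lambda_\mu,v)$ and $(zv)^8=1$. Regard $z$ and $v$ as commuting operators on $M$, and put $\zeta=z-1$ and $\nu=v-1$. We have $\zeta^7=0$ by the definition of $A$. Moreover
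\[
\nu(\alpha\otimes f)=f'(v)\,\alpha\otimes 1,
\]
and so $\nu^2=0$. In characteristic $2$ it follows that
\[
1+zv+\dots+(zv)^7=(zv-1)^7=\bigl(\zeta+(1+\zeta)\nu\bigr)^7=\zeta^7+7\zeta^6(1+\zeta)\nu=\zeta^6\nu .
\]
Since $(z-1)^6\alpha=\varepsilon(\alpha)(z-1)^6$ for every $\alpha\in A$, we obtain
\begin{equation}\label{Eighth}
g^8=\zeta^6\nu(\mu)=\lambda_\mu(v)\,(z-1)^6\otimes 1\in M .
\end{equation}
Hence $g^{16}=1$, and $g$ can have order $16$ only if $\lambda_\mu(v)\neq0$.

It remains to see that the order $16$ occurs. Let $z$ be the image in $L$ of a member of a $\ZZ$-basis of $\Lambda$. A projection $L\to\GEN{z}\simeq C_8$ induces a homomorphism $\FF_4L\to\FF_4[Y]/(Y^8)$ which sends $z-1$ to $Y$ and $I^7$ into $(Y^7)$. Thus $(z-1)^6\neq0$ in $A$. Choosing $\mu$ and $v$ with $\lambda_\mu(v)\ne0$, we see from \eqref{Eighth} that $\mu zv$ has order $16$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{TExp}.}}
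Let $H$ be a subgroup of $G$ of exponent $240$. Then $H$ has elements of orders $3$, $5$ and $16$. As $\ker\theta$ is a $2$-group, $15$ divides $|\theta(H)|$. By Lemmas~\ref{Order16} and~\ref{Quotient}(2), $\theta(H)=\overline G$. So $H$ is not $2$-generated, by Lemma~\ref{Quotient}(1). \hfill$\Box$

\section{The generalized Fitting height of $2$-generated subgroups}\label{SHeight}

Let $\F^*(G)$ be the generalized Fitting subgroup of $G$. A group $X$ is \emph{quasinilpotent} if $X=\F^*(X)$. Equivalently, every element of $X$ induces an inner automorphism on every chief factor \cite[Chapter~X, \S13]{HB}. This characterization has two immediate consequences:
\begin{itemize}
\item[(a)] a central extension of a quasinilpotent group is quasinilpotent;
\item[(b)] in a quasinilpotent group, every $p'$-element centralizes every normal $p$-subgroup.
\end{itemize}
The quasinilpotent groups form a formation. Set $T_0(G)=G$, and let $T_{i+1}(G)$ be the smallest normal subgroup of $T_i(G)$ with quasinilpotent quotient. Then $T_i(G/N)=T_i(G)N/N$ for every normal subgroup $N$, and $h^*(G)$ is the least $k$ with $T_k(G)=1$.

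The condition $T_k(G)\ne1$ is not well suited to induction, because a normal $p$-subgroup acts trivially on every simple module in characteristic $p$. We therefore keep track of one prime to be avoided. The trivial group counts as an $r$-group.

\begin{proposition}\label{PHeight}
Let $r$ be a prime and $k\geqslant0$. If $T_k(G)$ is not an $r$-group, then $G$ has a $2$-generated subgroup $H$ such that $T_k(H)$ is not an $r$-group.
\end{proposition}

\begin{proof}
Take a counterexample $(G,k,r)$ with $|G|$ minimal. Then $k\geqslant 1$, as for $k=0$ a cyclic subgroup will do. If $X$ is a proper subgroup or a proper quotient of $G$, then $T_k(X)$ is an $r$-group; for quotients this follows by lifting two generators.

If $G$ had two distinct minimal normal subgroups, then $T_k(G)$ would embed in a direct product of two $r$-groups. So $G$ has a unique minimal normal subgroup $N$. We have $N\leqslant T_k(G)$, and $T_k(G)/N$ is an $r$-group. Hence $N$ is not an $r$-group.

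We shall find a subgroup $J\geqslant N$ such that $J/N$ is $2$-generated and $T_k(J)$ is not an $r$-group. Then $J=G$, and $G$ is $2$-generated by Theorem~\ref{Monolithic}, which is a contradiction.

\textbf{Case (1):} $N$ is an abelian $p$-group, so that $p\ne r$.

Suppose that $T_{k-1}(G)$ centralizes $N$. Then $T_k(G)$ is nilpotent, and its Sylow $r$-subgroup is normal in $G$, hence trivial. So $T_k(G)=N$ is central in $T_{k-1}(G)$. By (a), $T_{k-1}(G)$ is quasinilpotent, contradicting $T_k(G)\neq1$.

Thus $T_{k-1}(X)\ne1$, where $X=G/\Cen_G(N)$. As $X$ acts faithfully and irreducibly on $N$, it has no non-trivial normal $p$-subgroup. Therefore $T_{k-1}(X)$ is not a $p$-group. The proposition holds for $(X,k-1,p)$, so $X$ has a $2$-generated subgroup $Y$ such that $T_{k-1}(Y)$ is not a $p$-group.

Let $J$ be generated by $N$ and preimages of two generators of $Y$. Then $U=T_{k-1}(J)$ maps onto $T_{k-1}(Y)$, so it contains a $p'$-element $y$ with $[N,y]\ne1$. We have $[N,y]\leqslant N\cap U$, and (b) applied to $U/T_k(J)$ gives $[N\cap U,y]\leqslant T_k(J)$. By coprime action,
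\[
1\ne[N,y]=[N,y,y]\leqslant T_k(J).
\]
Hence $T_k(J)$ is not an $r$-group.

\textbf{Case (2):} $N$ is non-abelian, so that $\Cen_G(N)=1$.

As $N$ is quasinilpotent and $T_k(G)\ne1$, we have $T_{k-1}(G/N)\neq1$. Apply the proposition to $G/N$, with $k-1$ and a prime not dividing $|G|$. We obtain a $2$-generated subgroup $J/N$ with $T_{k-1}(J)\not\leqslant N$. Since $\Cen_J(N)=1$, we have $\F^*(J)=N$. Therefore $T_{k-1}(J)$ is not quasinilpotent, that is, $T_k(J)\neq1$. Using $\Cen_J(N)=1$ again, $T_k(J)\cap N$ is a non-trivial normal subgroup of $N$. So $T_k(J)$ is not solvable, and in particular it is not an $r$-group.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{THeight}.}}
Suppose that $h^*(G)>k$, and let $r$ be a prime not dividing $|G|$. Then $T_k(G)$ is not an $r$-group. Proposition~\ref{PHeight} gives a $2$-generated subgroup $H$ with $T_k(H)\neq1$, that is, with $h^*(H)>k$. \hfill$\Box$

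\end{document}
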